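\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Aut}{Aut}
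\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[The MPY conjecture over the integers]{The Moseley-Proudfoot-Young conjecture\\ over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the integral intersection cohomology of unimodular affine hypertoric varieties.
For the variety of a graph it is canonically isomorphic to the integral homology of the graphical configuration space of $SU_2$ modulo translations, which lifts the Moseley-Proudfoot-Young conjecture from $\Q$ to $\Z$.
We also find exactly the fields over which the conjecture holds, and we compute the equivariant intersection cohomology over every field.
\end{abstract}

\maketitle

\section{Introduction}
A connected simple graph $\Gamma$ on the vertex set $[n]$ determines two very different spaces.
One is the affine hypertoric variety $X_\Gamma$, a cone of complex dimension $2n-2$.
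The other is the manifold $Y_\Gamma$ of maps $[n]\to SU_2$ that separate adjacent vertices, taken modulo left translation.
The rational intersection cohomology of $X_\Gamma$ was computed in \cite{PW,BP}: it is a finite-dimensional quotient $M_\Gamma$ of the Orlik-Terao algebra.

Moseley, Proudfoot, and Young \cite[Conjectures 2.10 and 2.16]{MPY} predicted that $\IH^\bullet(X_\Gamma;\Q)$ and $H^\bullet(Y_\Gamma;\Q)$ are isomorphic graded representations of $\Aut(\Gamma)$.
After the computations of \cite{MPY,MMPR}, Pagaria \cite[Theorem 4.7]{Pagaria} settled the case of complete graphs by comparing Frobenius characters.
Crowley, Dorpalen-Barry, Henriques, and Proudfoot \cite{CDHP} then identified $H^\bullet(Y_\Gamma;\Z)$ with an integral form of the internal zonotopal algebra.
Crowley and Proudfoot \cite{CP} proved that in characteristic zero this algebra is canonically dual to $M_\Gamma$, and deduced the conjecture for all graphs.
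Their duality holds for every arrangement over a field of characteristic zero.

We remove the hypothesis on the coefficients.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be a connected simple graph.
\begin{enumerate}
\item There is a canonical isomorphism of graded $\Z[\Aut(\Gamma)]$-modules
\[ \IH^\bullet(X_\Gamma;\Z)\simeq H_\bullet(Y_\Gamma;\Z). \]
\item For a field $k$ the following are equivalent:
\begin{enumerate}
\item the number of edges of each $2$-connected induced subgraph of $\Gamma$ is nonzero in $k$;
\item $\IH^\bullet(X_\Gamma;k)\simeq H_\bullet(Y_\Gamma;k)$ as graded vector spaces;
\item $M_{\Gamma,k}\simeq H_{2\bullet}(Y_\Gamma;k)$ as graded vector spaces.
\end{enumerate}
When they hold, there are canonical $\Aut(\Gamma)$-equivariant isomorphisms in (b) and (c).
\end{enumerate}
\end{theorem}

In (1) homology cannot be replaced by cohomology (Remark \ref{rem:dual}).
The theorem comes from results that are not limited to graphs.
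For every unimodular arrangement, the integral intersection cohomology is torsion-free and equal to the internal zonotopal space (Theorem \ref{thm:integral}).
We compute the torus-equivariant intersection cohomology over every field, including those where the conjecture fails (Theorem \ref{thm:field}); in type A this extends Pagaria's character formula to all characteristics (Corollary \ref{cor:typeA}).
Finally, for any arrangement over any field we decide whether the Crowley-Proudfoot duality holds (Theorem \ref{thm:algebra}).

There are two obstacles to working over $\Z$.
The first is that the decomposition theorem, which underlies the rational computation, is no longer true; for other symplectic singularities the integral intersection cohomology does have torsion \cite{Juteau}.
The second is that the Orlik-Terao algebra, through which both \cite{Pagaria} and \cite{CP} pass, gives the wrong answer: already for the triangle, $M_{\Gamma,\Z}$ is not a finitely generated abelian group.

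We replace the decomposition theorem by an exactness property: on a unimodular affine hypertoric variety, equivariant cohomology is an exact functor on perverse sheaves, with integer or field coefficients (Theorem \ref{thm:exact}).
Its proof combines Kirwan's stratification \cite{Kirwan} with hyperbolic localization \cite{Braden,MV}.
We replace the Orlik-Terao algebra by two lattices inside it, whose discrepancy is measured by the contravariant map of Schechtman and Varchenko \cite{SV}.

The closest earlier work in positive characteristic is that of Braden and Mautner \cite{BM1,BM2}.
They use hyperbolic localization to describe the abelian category of perverse sheaves on these varieties with field coefficients.
They also relate it to the contravariant form, and give a semisimplicity criterion of the same kind as condition (a).
For a cycle, $X_\Gamma$ is a minimal nilpotent orbit closure, whose integral and modular stalks were computed by Juteau \cite{Juteau}.

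\section{Definitions}
Throughout, $k$ is a field or $\Z$.
An \emph{arrangement} over $k$ is a finite family $(\ell_e)_{e\in E}$ of nonzero linear forms on a free $k$-module $L$ of rank $r$ that span $L^*$.
For $k=\Z$ we require it to be \emph{unimodular}: every subfamily spans a direct summand of $L^*$.
An arrangement over $\Z$ gives one with the same matroid over each field, and we record the coefficients by a subscript when needed.

For a flat $F$ of rank $r_F$ put $L^F=\bigcap_{e\in F}\ker \ell_e$ and $L(F)=L/L^F$.
The forms indexed by $F$ are an arrangement on $L(F)$, and we append $(F)$ to any object built from it.
A flat is \emph{connected} if it is nonempty and its matroid is connected.
Let $\Lambda\subseteq k^E$ be the module of linear relations among the $\ell_e$.
For a circuit $C$, let $\alpha_C$ generate the relations supported on $C$.

Order $E$. A \emph{broken circuit} is a circuit with its minimum removed, and an \emph{nbc set} is a set containing no broken circuit.
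Let $\mu_F$ be the number of nbc sets with closure $F$, and put
\[ h(q)=\sum_F \mu_F\, q^{r_F}(1-q)^{r-r_F}. \]
This is $q^r$ times the value of the Tutte polynomial at $(q^{-1},0)$; see \cite{Bjorner}.
In particular $h(1)=\mu_E$, and $\deg h<r$ if $r>0$.

The arrangement of $\Gamma$ consists of one form $x_i-x_j$ on $\Z^n/\Z(1,\dots,1)$ for each edge.
Here $\Lambda=H_1(\Gamma;\Z)$.
The connected flats are the single edges and the edge sets of the $2$-connected induced subgraphs.

Let $A=k[u_e: e\in E]$, the polynomial ring on $k^E$, and write $u^I=\prod_{e\in I}u_e$.
The elements
\[ \theta_v=\sum_{e\in E}\ell_e(v)u_e,\qquad v\in L, \]
generate a subalgebra $R\simeq \Sym L$, with augmentation ideal $R_+$.
Restriction to $\Lambda$ identifies $A/R_+A$ with $\Sym\Lambda^*$.
A \emph{symmetry} is an automorphism $g$ of $L$ together with a permutation of $E$ such that $g\ell_e=c_e\ell_{g(e)}$ for units $c_e$.
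It acts on $A$ by $gu_e=c_e^{-1}u_{g(e)}$.

\begin{definition}
The \emph{Orlik-Terao algebra} $OT$ is the algebra of rational functions generated by the $1/\ell_e$.
Let $\psi\colon A\to OT$ send $u_e$ to $1/\ell_e$, and put $M=OT/R_+OT$.
The \emph{Stanley-Reisner ring} is $SR=A/(u^C: C\text{ a circuit})$.
\end{definition}

\begin{proposition}[{\cite{PS}}]\label{prop:PS}
Over a field, $\ker\psi$ is generated by the polynomials $f_C=\sum_{e\in C}\alpha_{C,e}\,u^{C\setminus e}$.
The ring $OT$ is Cohen-Macaulay with Hilbert series $h(q)/(1-q)^r$.
\end{proposition}
\begin{proof}
We recall why the characteristic plays no role.
Put $t=q/(1-q)$ and $b(t)=\sum_F\mu_Ft^{r_F}=h(q)/(1-q)^r$.
For a suitable term order the leading monomials of the $f_C$ are the broken circuits, so the Hilbert series of $A/(f_C)_C$ is at most $b(t)$ coefficientwise.

To bound that of $OT$ from below, we may assume that no two forms are proportional.
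Fix $e$, mark the deletion and the restriction to $\ker\ell_e$ by $'$ and $''$, and filter $OT$ by the order of the pole along $\ker\ell_e$.
The piece of order $0$ contains $OT'$, and the graded piece of order $j>0$ contains a copy of $\ell_e^{-j}OT''$.
Since $b=b'+tb''$, induction gives the lower bound $b(t)$.
So the $f_C$ are a Gr\"obner basis of $\ker\psi$, and $OT$ is Cohen-Macaulay because the complex of nbc sets is shellable \cite{Bjorner}.
\end{proof}

For $\alpha\in\Lambda$ and $f$ in $A$ or in $\Sym\Lambda^*$, let $\deg_\alpha f$ be the degree in $t$ of $f(u+t\alpha)$, with $\deg_\alpha 0=-\infty$.

\begin{definition}
The \emph{internal zonotopal space} \cite{AP,HR} and its equivariant version \cite{CP} are
\begin{align*}
P&=\{f\in\Sym\Lambda^* : \deg_{\alpha_C}f\le |C|-2\text{ for all circuits }C\},\\
Q&=\{f\in A : \deg_{\alpha_C}f\le |C|-2\text{ for all circuits }C\}.
\end{align*}
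\end{definition}
Elements of $R$ are invariant under translation by $\Lambda$.
Hence a complement to $\Lambda$ in $k^E$ gives an isomorphism $Q\simeq R\otimes P$, and $Q/R_+Q=P$ canonically.

\begin{theorem}[{\cite[Theorem 1.9 and \S2.4]{CDHP}}]\label{thm:CDHP}
Place $\Lambda=H_1(\Gamma;\Z)$ in degree $2$.
The ring $H^\bullet(Y_\Gamma;\Z)$ is canonically, and $\Aut(\Gamma)$-equivariantly, the quotient of the divided power algebra on $\Lambda$ by the saturation of the ideal generated by the $\alpha_C^{|C|-1}$.
\end{theorem}
The graded dual of the divided power algebra is $\Sym\Lambda^*$, and the annihilator of that ideal is $P_\Z$.
So $Y_\Gamma$ has no odd homology and
\begin{equation}\label{eq:homY}
H_{2\bullet}(Y_\Gamma;\Z)=P_\Z.
\end{equation}

Now consider an arrangement over $\Z$.
Let $1\to\KK\to\GG\to\TT\to1$ be the sequence of complex tori with cocharacter lattices $\Lambda$, $\Z^E$ and $L^*$.
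The torus $\GG=(\C^*)^E$ acts by $t\cdot(z,w,x)=(tz,t^{-1}w,x)$ on
\[ Z=\{(z,w,x)\in\C^E\times\C^E\times L_\C : z_ew_e=\ell_e(x)\text{ for all }e\}. \]

\begin{definition}
The \emph{affine hypertoric variety} is $X=\operatorname{Spec}\C[Z]^\KK$.
For a character $\eta\in\Lambda^*$ of $\KK$ that is nonzero on every $\alpha_C$, let $\widetilde X$ be the GIT quotient of $Z$ by $\KK$ with respect to $\eta$, and let $\pi\colon\widetilde X\to X$ be the natural map.
\end{definition}

The variety $X$ is irreducible of dimension $2r$.
It is a cone for the scaling $(tz,tw,t^2x)$, and we call its vertex $o$.

\begin{theorem}[{\cite{BD,Konno,HS}}]\label{thm:resolution}
The map $\pi$ is a projective resolution.
The equivariant Chern classes $u_e$ of the coordinate characters of $\GG$ give an isomorphism $H^{2\bullet}_\TT(\widetilde X;\Z)\simeq SR_\Z$ of algebras over $H^{2\bullet}(B\TT;\Z)=R$.
The $\TT$-fixed points $p_B$ are indexed by the bases $B$.
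At $p_B$ the classes $u_e$ with $e\notin B$ vanish, and $(z_e,w_e)_{e\in B}$ give local coordinates, with nonzero tangent weights $(u_e,-u_e)$.
\end{theorem}

We write $\IC_k$ for Deligne's middle perversity complex on $X$ \cite{GM,BBD}, normalized to be $k$ in degree $0$ on the smooth locus.
Its hypercohomology is $\IH^\bullet(X;k)$, and its equivariant hypercohomology \cite{BL} is $\IH^\bullet_\TT(X;k)$.

A symmetry $g$ acts on $Z$: it sends $x$ to $gx$, and it puts $(z_e,w_e)$ or $(w_e,-z_e)$ in position $g(e)$, according as $c_e=1$ or $-1$.
These maps normalize $\GG$ and $\KK$, and they compose correctly up to elements of the connected group $\GG$.
Hence the symmetries act on intersection cohomology.

\section{Flag polynomials and the Orlik-Terao algebra}
In this section we describe generators of $Q$ and compare $Q$ with $OT$.

Let $A_F$ be the span of the monomials whose support has closure $F$, and put $T_F=\psi(A_F)$.
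We have $A_FA_G\subseteq A_{F\vee G}$ and $f_C\in A_{\overline C}$, so $OT=\bigoplus_FT_F$.
Over a field, Proposition \ref{prop:PS} and induction on $F$ show that $T_F$ has Hilbert series $\mu_Fq^{r_F}/(1-q)^{r_F}$.
The lowest graded piece $U_F$ of $A_F$ is spanned by the $u^B$ with $B$ a basis of $F$.
Its image $O_F=\psi(U_F)$ is therefore free of rank $\mu_F$.

Let $\rho_F\colon A\to A(F)$ set the variables outside $F$ to zero.
It is the identity on $A_G$ if $G\subseteq F$, and zero on $A_G$ otherwise.
Thus it descends to $OT$ and to $SR$, and
\begin{equation}\label{eq:top}
\bigcap_{F\ne E}\ker\rho_F=A_E,\qquad\text{which vanishes in degrees}<r.
\end{equation}
Choose a complement to each $L^F$ in $L$.
It generates a subalgebra $R'_F\subseteq R$ that $\rho_F$ maps isomorphically onto $R(F)$.

Suppose that $G$ covers $F$, written $F\lessdot G$.
Pick a form $\ell_{F,G}$ among the $\ell_e$ with $e\in G\setminus F$.
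For all such $e$ we have $\ell_e=a_e\ell_{F,G}$ on $L^F$, with $a_e$ a unit.
Put $u_{F,G}=\sum_{e\in G\setminus F}a_eu_e$. Then
\begin{equation}\label{eq:theta}
\theta_v=\sum_{G\gtrdot F}\ell_{F,G}(v)\,u_{F,G}\qquad\text{for }v\in L^F.
\end{equation}

\begin{definition}
The \emph{flag polynomial} of a chain $\emptyset=F_0\lessdot\dots\lessdot F_s=F$ is $\prod_{i=1}^s u_{F_{i-1},F_i}$; it is well defined up to a unit.
Let $W_F\subseteq U_F$ be the span of the flag polynomials of the chains ending at $F$.
\end{definition}
Up to a twist by $\det L(F)$, the map $\psi\colon W_F\to O_F$ is the contravariant map of \cite{SV}, from the flag space to the Orlik-Solomon algebra, with all weights equal to $1$.
We will not need this identification.

\begin{lemma}\label{lem:SR}
Let $\widehat Q=\sum_FR\,U_F\subseteq A$.
The multiplication map $\bigoplus_FR'_F\otimes U_F\to\widehat Q$ and the projection $\widehat Q\to SR$ are bijective.
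Moreover, for each $s$,
\[ \sum_{r_F\ge s}R\,W_F=\bigoplus_{r_F\ge s}R'_F\otimes W_F. \]
\end{lemma}
\begin{proof}
For $v\in L^F$, equation \eqref{eq:theta} gives $\theta_vU_F\subseteq\sum_{G\gtrdot F}U_G$ and $\theta_vW_F\subseteq\sum_{G\gtrdot F}W_G$.
The ring $R$ is the direct sum of $R'_F$ and the ideal generated by these $\theta_v$.
By descending induction on the rank, we may thus replace $R$ by $R'_F$ in both sums.

It remains to see that $\bigoplus_FR'_F\otimes U_F\to SR$ is bijective.
We have $SR=\bigoplus_Iu^Ik[u_e:e\in I]$, summed over the independent sets.
Let $I$ be a basis of $F$ and $f\in R'_F$.
Then $fu^I$ equals $f|_I\,u^I$ plus terms indexed by larger independent sets, where $f|_I$ is obtained by setting the variables outside $I$ to zero.
The map $f\mapsto f|_I$ is an isomorphism onto $k[u_e:e\in I]$, because $(\ell_e)_{e\in I}$ is a basis of $L(F)^*$.
The claim follows by triangularity.
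\end{proof}

In characteristic zero the Hilbert series in the next statement is known \cite{AP,HR}; see \cite{CL} for a recent treatment.

\begin{proposition}\label{prop:Q}
The module $W_F$ is free of rank $\mu_F$, the Hilbert series of $P$ is $h(q)$, and
\[ Q=\sum_FR\,W_F=\bigoplus_FR'_F\otimes W_F. \]
For an arrangement over $\Z$, the modules $W_F$, $Q$ and $P$ commute with base change to any field.
\end{proposition}
\begin{proof}
Let $\phi$ be the flag polynomial of a chain $(F_i)$ ending at $F$, and let $C$ be a circuit.
Then $\deg_{\alpha_C}\phi$ is the number of factors of $\phi$ that are nonzero at $\alpha_C$.
These factors involve disjoint sets of variables.
A flat that does not contain $C$ meets it in at most $|C|-2$ elements, so $\deg_{\alpha_C}\phi\le|C|-2$ if $C\not\subseteq F$.
Otherwise let $i$ be minimal with $C\subseteq F_i$.
Restricting the relation $\alpha_C$ to $L^{F_{i-1}}$ shows that the $i$-th factor vanishes at $\alpha_C$.
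The later factors vanish too, so $\deg_{\alpha_C}\phi\le|C\cap F_{i-1}|\le|C|-2$.
Hence $W_F\subseteq Q$.

For an nbc set $B=\{b_1>\dots>b_s\}$, let $F_i$ be the closure of $\{b_1,\dots,b_i\}$ and let $\phi_B$ be the flag polynomial of this chain.
The nbc condition gives $b_i=\min F_i$.
In the lexicographic order with $u_e>u_f$ for $e<f$, the leading term of $\phi_B$ is therefore a unit times $u^B$.
So the $\phi_B$ with $\overline B=F$ are a basis of a direct summand of $U_F$ of rank $\mu_F$.

Let $k$ be a field.
By Lemma \ref{lem:SR}, the submodule $\bigoplus_BR'_{\overline B}\,\phi_B$ of $Q$ has Hilbert series $h(q)/(1-q)^r$.
All the claims follow once we bound the Hilbert series of $P$ above by $h(q)$.
We do so by induction on $|E|$, allowing zero forms and defining $h$ by the Tutte polynomial.
The empty case is trivial.
If there is a loop, then $P=0$ and $h=0$.
Deleting a coloop changes neither $P$ nor $h$.
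For any other $e$, restriction to $\Lambda\cap\{u_e=0\}$ maps $P$ to the space $P'$ of the deletion.
An element of the kernel has the form $u_ef$.
The contraction has the same space of relations $\Lambda$, and each of its circuits is $C\setminus e$ for a circuit $C$.
Since $\deg_{\alpha_C}u_e=|C|-|C\setminus e|$, the polynomial $f$ lies in the space $P''$ of the contraction.
The bound follows from $h=h'+qh''$.

Let $k=\Z$.
The $\phi_B$ with $\overline B=F$ span $W_{F,\Q}$ and a direct summand of $U_F$, so they are a basis of $W_F$.
By Lemma \ref{lem:SR}, the group $\bigoplus_FR'_F\otimes W_F$ is then a direct summand of $\widehat Q$, and hence of $A$.
It spans $Q_\Q$, so it equals $A\cap Q_\Q=Q$.
Compatibility with base change is read off from these bases.
\end{proof}

In particular $Q\subseteq\widehat Q$, and $\rho_F$ maps $Q$ to $Q(F)$ and $\widehat Q$ to $\widehat Q(F)$.

Call a field $k$ \emph{good} for the arrangement if $|F|\ne0$ in $k$ for every connected flat $F$.
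In characteristic zero, the isomorphism $P\simeq M$ below is the theorem of Crowley and Proudfoot \cite{CP}, who prove it with minimal extension sheaves.

\begin{theorem}\label{thm:algebra}
For an arrangement over a field $k$ the following are equivalent:
\begin{enumerate}
\item[(a)] $k$ is good;
\item[(b)] $M$ is finite-dimensional;
\item[(c)] $\psi\colon Q\to OT$ is an isomorphism;
\item[(d)] $\psi\colon W_F\to O_F$ is an isomorphism for every flat $F$.
\end{enumerate}
If they hold, the induced map $P\to M$ and the multiplication $R\otimes O_E\to T_E$ are isomorphisms.
\end{theorem}
\begin{proof}
Assume (c).
Then $P\simeq M$, and the maps $W_F\to O_F$ and $R\otimes W_E\to T_E$ are injective.
They are bijective by comparison of Hilbert series.
This gives (d) and the last sentence.

(a)$\Rightarrow$(b).
The argument is that of \cite[Proposition 7]{PS}.
Let $y\ne0$ be a point of $\operatorname{Spec}OT$ over $\bar k$, with support $F$.
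The equations $f_C(y)=0$ say that no circuit has exactly one element outside $F$, so $F$ is a flat.
They also say that the numbers $1/y_e$, $e\in F$, satisfy all linear relations among the corresponding $\ell_e$.
Let $G$ be a connected component of $F$.
There is then $v\in L_{\bar k}$ with $\ell_e(v)=1/y_e$ on $G$ and $\ell_e(v)=0$ on $F\setminus G$.
We get $\theta_v(y)=|G|\ne0$.
So $\operatorname{Spec}M$ is a single point.

(b)$\Rightarrow$(c).
We use induction on $r$, the case $r=0$ being trivial.
Each $M(F)$ is a quotient of $M$, so (c) holds for every proper flat $F$.
By the first paragraph, $T_F\subseteq\psi(R'_FW_F)+\sum_{G\supsetneq F}T_G$ for such $F$.
Hence $OT=\psi(Q)+T_E$, and $\psi(Q)$ contains all elements of degree $<r$.
Since $OT$ is Cohen-Macaulay, (b) implies that it is free over $R$ and that $M$ has Hilbert series $h(q)$.
So $OT$ is generated over $R$ in degrees $<r$, and $\psi(Q)=OT$.
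The Hilbert series of $Q$ and $OT$ agree, which gives (c).

(d)$\Rightarrow$(a).
Condition (d) passes to flats, so suppose for a contradiction that $E$ is connected and $|E|=0$ in $k$.
Let $OS$ be the algebra of rational differential forms generated by the $\omega_e=\dd\ell_e/\ell_e$.
It equals $\bigoplus_FO_F\vol_F$, where $\vol_F$ is a constant volume form on $L(F)$.
By (d), the forms $\beta_B=\psi(\phi_B)\vol_{\overline B}$, for $B$ nbc, are a basis.
With $\omega=\sum_e\omega_e$ and $F=\overline B$ we have
\[ \omega\wedge\beta_B=\sum_{G\gtrdot F}\psi(\phi_B\,u_{F,G})\,\dd\ell_{F,G}\wedge\vol_F. \]

Let $e_0=\min E$.
An nbc set contains $e_0$ if and only if its closure does, and $B\mapsto B\cup e_0$ is a bijection from the nbc sets without $e_0$ to those with $e_0$.
If $e_0\notin B$, exactly one $G$ in the sum contains $e_0$.
Its term is a nonzero multiple of $\beta_{B\cup e_0}$, and the other terms are combinations of $\beta_{B'}$ with $e_0\notin B'$.
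So the square-zero operator $\omega\wedge$ has rank at least $\frac12\dim OS$, and the complex $(OS,\omega\wedge)$ is exact.

Let $\partial$ be contraction with the Euler vector field, so that $\partial\omega_e=1$ and $OS=\ker\partial\oplus(\omega_{e_0}\wedge\ker\partial)$.
Since $\partial\omega=|E|=0$, both summands are subcomplexes.
Hence $\ker\partial$ is exact, and its Poincar\'e polynomial $\sum_F\mu_Ft^{r_F}/(1+t)$ vanishes at $t=-1$.
Up to sign this value is the beta invariant, which is positive for a connected loopless matroid \cite{Crapo}.
This is the contradiction.
\end{proof}

For complete graphs, the freeness of $T_E$ is the statement of \cite[Conjecture 4.9]{Pagaria}.
We do not claim it as new in characteristic zero, where it is closely related to the computation of Morse groups in \cite{BP}.

Return to an arrangement over $\Z$ and put $N=\psi(\widehat Q_\Z)$.
The two lattices of the introduction are $\psi(Q_\Z)\subseteq N\subseteq OT_\Q$.
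For a field $k$ define
\[ \overline Q_k=\operatorname{im}(Q_k\to N\otimes k),\qquad \overline W_{F,k}=\psi(W_{F,k})\subseteq OT_k. \]

\begin{corollary}\label{cor:Qbar}
The graded $R_k$-module $\overline Q_k$ has a filtration, stable under symmetries, with associated graded module $\bigoplus_FR(F)_k\otimes\overline W_{F,k}$.
Its rank is $\dim\overline W_{E,k}$.
If $k$ is good, then $\overline Q_k=Q_k$.
Otherwise $\dim\overline W_{E,k}<\mu_E$.
\end{corollary}
\begin{proof}
Lemma \ref{lem:SR} gives a surjection $\bigoplus_FR'_F\otimes O_F\to N$.
It is injective by Theorem \ref{thm:algebra} over $\Q$.
Thus $Q_\Z\to N$ is the direct sum of the maps $R'_F\otimes W_F\to R'_F\otimes O_F$.
The surjection $O_{F,\Z}\otimes k\to O_{F,k}$ is bijective, as both sides have dimension $\mu_F$.
So $\overline Q_k=\bigoplus_FR'_F\otimes\overline W_{F,k}$.
By Lemma \ref{lem:SR} and \eqref{eq:theta}, the images of the submodules $\sum_{r_F\ge s}R\,W_F$ form the required filtration.
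Only $F=E$ contributes to the rank.

By Theorem \ref{thm:algebra}, the kernel of $Q_k\to\overline Q_k$ is zero exactly when $k$ is good.
Since $Q_k$ is free of rank $\mu_E$, a nonzero kernel has positive rank.
\end{proof}

\section{Equivariant cohomology of perverse sheaves}
From now on the arrangement is defined over $\Z$, and $k$ is the coefficient ring of our sheaves.
Decomposing by $\TT$-weights gives
\[ \C[X]=\bigoplus_{v\in L}\C[L_\C]\,m_v,\qquad m_v=\prod_{\ell_e(v)>0}z_e^{\ell_e(v)}\prod_{\ell_e(v)<0}w_e^{-\ell_e(v)}. \]
Let $X_v=\{m_v\ne0\}$, and let $F_v$ be the flat $\{e:\ell_e(v)=0\}$.
The next lemma is a form of the known description of normal slices \cite{PW,BP}.

\begin{lemma}\label{lem:chart}
For $F=F_v$ there are $\TT$-equivariant isomorphisms, compatible with $\pi$,
\[ X_v\simeq\bigl(\TT\times^{\TT(F)}X(F)\bigr)\times L^F_\C,\qquad
\pi^{-1}(X_v)\simeq\bigl(\TT\times^{\TT(F)}\widetilde X(F)\bigr)\times L^F_\C. \]
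The first does not depend on $\eta$.
Restriction of equivariant cohomology from $\widetilde X$ to $\pi^{-1}(X_v)$ is $\rho_F\colon SR\to SR(F)$.
\end{lemma}
\begin{proof}
On the open set $\{m_v\ne0\}$ of $Z$, a specified one of $z_e,w_e$ is invertible for each $e\notin F$, and the equation $z_ew_e=\ell_e(x)$ determines the other.
With the chosen splitting $L\simeq L(F)\oplus L^F$, this open set becomes $(\GG\times^{\GG(F)}Z(F))\times L^F_\C$.
By unimodularity $\TT(F)$ is a subtorus of $\TT$, so $\KK\cap\GG(F)=\KK(F)$.
Taking the affine quotient and the GIT quotient by $\KK$ gives the two isomorphisms.
The last claim holds because the coordinate characters outside $F$ are trivial on $\GG(F)$.
\end{proof}

Let $p\in X$ be the image of $(z,w,x)$.
Then $p\in X_v$ if and only if $v$ lies in the cone
\[ \sigma(p)=\{v\in L_\R:\ \ell_e(v)\le0\text{ if }z_e=0,\ \ \ell_e(v)\ge0\text{ if }w_e=0\}. \]
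Every face of this cone spans a subspace $L^F_\R$.
If $\sigma(p)$ itself spans $L^F_\R$, then $p$ has stabilizer $\TT(F)$ and lies in a chart $X_v$ with $F_v=F$.
Let $\Sigma_F$ be the set of such points.

If $x\ne0$, then $\sigma(p)$ contains $L^G_\R\neq 0$ for the flat $G=\{e:\ell_e(x)=0\}$.
Hence $\Sigma_E=\{o\}$.
In a chart with $F_v=F$, the sets $\Sigma_G$ are induced from those of $X(F)$, and $\Sigma_F$ corresponds to the vertex of the cone $X(F)$.
So the $\Sigma_F$ form a locally trivial stratification, $\Sigma_F$ is smooth of codimension $2r_F$, and
\begin{equation}\label{eq:dim}
\dim\bigl(\Sigma_F\cap\{x=0\}\bigr)=r-r_F.
\end{equation}

To avoid shifts, we call a complex $\cF$ \emph{perverse} if it is $\TT$-equivariant, it is constructible for this stratification, and $\cF[2r]$ is perverse in the usual sense.
The last condition says that the $*$-restriction of $\cF$ to $\Sigma_F$ lies in degrees $\le2r_F$ and the $!$-restriction in degrees $\ge2r_F$.
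Since $\TT$ is connected, forgetting equivariance is exact and fully faithful on these objects.

By the induction equivalence \cite{BL} and the contractibility of $L^F_\C$, the restriction of $\cF$ to a chart $X_v$ is pulled back from a perverse complex on $X(F_v)$.
Its equivariant cohomology can be computed on $X(F_v)$, also with supports in a closed invariant set pulled back from there.

The next lemma is the usual dimension argument for hyperbolic localization; compare \cite[Theorem 3.5]{MV} and \cite{BM2}.

\begin{lemma}\label{lem:hyperbolic}
Let $\lambda\in L^*$ be a cocharacter that is nonzero on $L^F$ for every proper flat $F$.
Put $X^+=\{p\in X:\lambda\le0\text{ on }\sigma(p)\}$.
For $\cF$ perverse, $H^i_{X^+}(X,\cF)=0$ unless $i=2r$.
\end{lemma}
\begin{proof}
The closed subvariety $X^+$ consists of the points $p$ for which $\lim_{t\to\infty}\lambda(t)p$ exists.
Define $X^-$ in the same way with $t\to0$.
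The only point fixed by $\lambda$ is $o$.
Hence the invariant function $x$ vanishes on $X^\pm$, and $\dim(X^\pm\cap\Sigma_F)\le r-r_F$ by \eqref{eq:dim}.

Filter by strata.
The bounds on $*$-restrictions give $H^i_c(X^-,\cF)=0$ for $i>2r$.
Since $X^+\cap\Sigma_F$ has codimension at least $r-r_F$ in $\Sigma_F$, the bounds on $!$-restrictions give $H^i_{X^+}(X,\cF)=0$ for $i<2r$.
Braden's theorem \cite[Theorem 1]{Braden} states that $H^i_{X^+}(X,\cF)\simeq H^i_c(X^-,\cF)$.
\end{proof}

\begin{theorem}\label{thm:exact}
Let $k$ be $\Z$ or a field.
Every perverse $\cF$ satisfies $H^{\mathrm{odd}}_\TT(X,\cF)=0$.
Consequently $\HH(\cF)=H^{2\bullet}_\TT(X,\cF)$ is an exact functor from perverse complexes to graded $R_k$-modules.
\end{theorem}
\begin{proof}
Fix a rational inner product on $L_\R$.
For $\xi\in L_\R$ let $\xi_F$ be its orthogonal projection to $L^F_\R$.
The quadratic forms $\xi\mapsto|\xi-\xi_F|^2$ are pairwise distinct, so they take distinct values at some rational $\xi$.
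After scaling $\xi$, we may assume that $\xi_F\in L$ and $\lambda_F:=(\xi-\xi_F,\cdot)\in L(F)^*$ for all $F$.

The points $\xi_F$ are distinct, and this has two consequences.
First, the flat of $\xi_F$ is $F$, since $\xi_F\in L^G$ with $G\supsetneq F$ would give $\xi_G=\xi_F$.
Second, $\lambda_F$ satisfies the hypothesis of Lemma \ref{lem:hyperbolic} for $X(F)$, since $\lambda_F|_{L^G}=0$ with $G\subsetneq F$ would also give $\xi_G=\xi_F$.

For $p\in X$ let $c(p)$ be the point of $\sigma(p)$ nearest to $\xi$.
It lies in the relative interior of a face, so it is one of the $\xi_F$.
Number the flats $F_1,\dots,F_m$ by increasing $|\xi-\xi_F|$.
Then
\[ V_j:=\{p: c(p)\in\{\xi_{F_1},\dots,\xi_{F_j}\}\}=\bigcup_{i\le j}X_{\xi_{F_i}} \]
is open and $\TT$-stable, with $V_0=\emptyset$ and $V_m=X$.

Let $F=F_j$.
By the criterion for the nearest point of a convex set, $c(p)=\xi_F$ if and only if $p\in X_{\xi_F}$ and $\lambda_F\le0$ on $\sigma(p)$.
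The latter condition says that $\lim_{t\to\infty}\lambda_F(t)p$ exists.
This limit stays in the chart because $m_{\xi_F}$ is $\lambda_F$-invariant, and in the chart $\lambda_F$ acts only on $X(F)$.
Hence
\[ V_j\setminus V_{j-1}\simeq\bigl(\TT\times^{\TT(F)}X(F)^+\bigr)\times L^F_\C\subseteq X_{\xi_F}. \]
By excision,
\[ H^\bullet_\TT(V_j,V_{j-1};\cF)\simeq H^\bullet_{\TT(F),\,X(F)^+}(X(F),\cF') \]
for a perverse complex $\cF'$ on $X(F)$.
By Lemma \ref{lem:hyperbolic}, the Leray spectral sequence over $B\TT(F)$ has a single row, in degree $2r_F$.
So this group is concentrated in even degrees.
Induction on $j$ gives the vanishing, and exactness follows from the long exact sequence.
\end{proof}

We record two standard facts.
Since $X$ is a stratified cone, $H^\bullet(X,\cF)$ is the stalk of $\cF$ at $o$.
If $\HH(\cF)$ is free over $R_k$, the Gysin sequences for the circle factors of $\TT$ give
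\begin{equation}\label{eq:forget}
H^{2\bullet}(X,\cF)=\HH(\cF)/R_+\HH(\cF),\qquad H^{\mathrm{odd}}(X,\cF)=0.
\end{equation}

\section{Proof of the integral MPY conjecture}
For a sign vector $s\in\{\pm1\}^E$, let $\widetilde X_s\subseteq\widetilde X$ be defined by $w_e=0$ when $s_e=1$ and $z_e=0$ when $s_e=-1$.
It is a GIT quotient of $\C^E$ by $\KK$, so it is either empty or a smooth toric variety of dimension $r$.
These subvarieties cover $\{x=0\}\supseteq\pi^{-1}(o)$.
By Lemma \ref{lem:chart}, the fibres of $\pi$ over $\Sigma_F$ therefore have dimension at most $r_F$, that is, $\pi$ is semismall.

Put $\Omega=\mathbf R\pi_*\Z$.
It is perverse, and so are its reductions modulo all primes.
Thus $\Omega$ is \emph{torsion-free}: multiplication by a nonzero integer is a monomorphism.
By Theorem \ref{thm:resolution} and Lemma \ref{lem:SR}, we identify
\[ \HH(\Omega)=SR_\Z=\widehat Q_\Z. \]
By the decomposition theorem \cite{BBD}, $\Omega_\Q$ is the direct sum of $\IC_\Q$ and of simple perverse complexes with smaller support.
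Let $\varepsilon$ be the projector onto $\IC_\Q$.

The following lemma concerns only rational coefficients.
In substance, the description of the kernel goes back to \cite{BP,MP}; we give a direct proof.

\begin{lemma}\label{lem:projector}
The endomorphism $\HH(\varepsilon)$ of $\widehat Q_\Q$ has image $Q_\Q$ and kernel $\widehat Q_\Q\cap\ker\psi$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:algebra} there is an $R$-linear projector $\varepsilon'$ with this image and this kernel.
We prove $\HH(\varepsilon)=\varepsilon'$ by induction on $r$, the case $r=0$ being trivial.
The projectors $\varepsilon'$ commute with the maps $\rho_F$, which respect both $Q$ and $\ker\psi$.
The projectors $\HH(\varepsilon)$ commute with them by Lemma \ref{lem:chart}.
By induction and \eqref{eq:top}, the two projectors agree in degrees $<r$.

Let $\Omega_o$ be the sum of the simple summands of $\Omega_\Q$ supported at $o$, and let $H$ be the part of degree $r$ of $\HH(\Omega_o)$.
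The other summands have no stalk at $o$ in cohomological degree $2r$.
So $H$ surjects onto $H^{2r}(\widetilde X;\Q)$, which is the part of degree $r$ of $SR/R_+SR$.
Since $\widehat Q$ is generated over $R$ in degrees $\le r$, the module $\widehat Q_\Q$ is generated by $H$ and by the elements of degree $<r$.
As $\varepsilon$ kills $\Omega_o$, it is enough to prove that $\psi(H)=0$.

Elements of $H$ come from cohomology with supports in $\pi^{-1}(o)$.
They are therefore combinations of the equivariant classes of the $r$-dimensional components of $\pi^{-1}(o)$.
Such a component is a complete toric variety $\widetilde X_s$; let $\gamma$ be its class.
It restricts to zero over every chart $X_v$ with $v\ne0$, so $\gamma\in U_E$ by \eqref{eq:top}.
At a fixed point $p_B\in\widetilde X_s$ the normal weights are $-s_eu_e$ for $e\in B$, and at the other fixed points $\gamma$ vanishes.
Since $u^{B'}$ vanishes at $p_B$ for $B'\ne B$, we obtain
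\[ \gamma=(-1)^r\sum_{p_B\in\widetilde X_s}\ \prod_{e\in B}s_eu_e. \]

The cones spanned by $(s_e\ell_e)_{e\in B}$, for $p_B\in\widetilde X_s$, are the maximal cones of the complete unimodular fan of $\widetilde X_s$.
Fix an integral volume form $\vol$ on $L$.
For $B=\{e_1<\dots<e_r\}$, let $\delta_B=\pm1$ be the determinant of $(s_{e_i}\ell_{e_i})_i$.
With the notation of the proof of Theorem \ref{thm:algebra},
\[ \psi(\gamma)\,\vol=(-1)^r\sum_{p_B\in\widetilde X_s}\delta_B\,\omega_{e_1}\wedge\dots\wedge\omega_{e_r}. \]
Apply $\partial$.
Each wall of the fan lies in exactly two maximal cones, which induce opposite orientations on it, so the terms cancel in pairs.
Contraction with a nonzero vector field is injective on rational forms of top degree.
Hence $\psi(\gamma)=0$.
\end{proof}

\begin{theorem}\label{thm:integral}
For every unimodular arrangement, $\IH^\bullet_\TT(X;\Z)$ and $\IH^\bullet(X;\Z)$ vanish in odd degrees.
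There are canonical isomorphisms, commuting with all symmetries,
\[ \IH^{2\bullet}_\TT(X;\Z)\simeq Q_\Z,\qquad \IH^{2\bullet}(X;\Z)\simeq P_\Z. \]
In particular, all stalks of $\IC_\Z$ are torsion-free.
\end{theorem}
\begin{proof}
We have $\operatorname{End}(\Omega)\subseteq\operatorname{End}(\Omega)\otimes\Q=\operatorname{End}(\Omega_\Q)$.
Choose an integer $d>0$ such that $d\varepsilon\in\operatorname{End}(\Omega)$, and define the perverse complex
\[ \cI=\ker(d-d\varepsilon\colon\Omega\to\Omega). \]
It does not depend on $d$.
Both $\cI$ and $\Omega/\cI$ embed in $\Omega$, so they are torsion-free.
Also $\cI_\Q=\IC_\Q$, and $\cI$ restricts to $\Z$ on the open stratum $\Sigma_\emptyset$.
By Theorem \ref{thm:exact} and Lemma \ref{lem:projector},
\[ \HH(\cI)=\widehat Q_\Z\cap Q_\Q=Q_\Z. \]
This module is free over $R$, so by \eqref{eq:forget} the stalk of $\cI$ at $o$ is $P_\Z$ with doubled degrees.

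The construction of $\cI$ is compatible with the charts of Lemma \ref{lem:chart}, because smooth pullback is exact on perverse complexes.
Hence the stalk of $\cI$ along $\Sigma_F$ is $P(F)_\Z$ with doubled degrees.
For $F\ne\emptyset$ it vanishes in degrees $\ge2r_F$, by Proposition \ref{prop:Q}.
So $\cI$ has no nonzero quotient supported on $X\setminus\Sigma_\emptyset$.
A subobject supported there vanishes rationally, since $\cI_\Q$ is simple.
It is then torsion, and hence zero.
These two properties characterize the intermediate extension, which is Deligne's complex \cite[1.4.25 and 2.1.11]{BBD}.
Thus the identity on $\Sigma_\emptyset$ extends uniquely to an isomorphism $\IC_\Z\simeq\cI$.

We have obtained an isomorphism $\kappa_\eta\colon\HH(\IC_\Z)\to Q_\Z$, and we show by induction on $r$ that it does not depend on $\eta$.
This is clear for $r=0$.
Let $\eta'$ be another character.
Both $\kappa_\eta$ and $\kappa_{\eta'}$ turn restriction to $X_v$ into $\rho_{F_v}$.
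By induction and \eqref{eq:top} they agree in degrees $<r$.
The module $\HH(\IC_\Z)\simeq R\otimes P_\Z$ is generated in those degrees, so $\kappa_\eta=\kappa_{\eta'}$.

A symmetry $g$ carries the resolution for $\eta$ to the resolution for $g\eta$, and it acts on the classes $u_e$ as it does on $A$.
Hence $\kappa_\eta$ commutes with $g$.
The non-equivariant statement follows from \eqref{eq:forget}.
\end{proof}

\begin{theorem}\label{thm:field}
For every unimodular arrangement and every field $k$, the group $\IH^\bullet_\TT(X;k)$ vanishes in odd degrees.
There is a canonical isomorphism, commuting with all symmetries,
\[ \IH^{2\bullet}_\TT(X;k)\simeq\overline Q_k. \]
Moreover $\sum_i(-1)^i\dim\IH^i(X;k)=\dim\overline W_{E,k}$.
\end{theorem}
\begin{proof}
Normalize Verdier duality so that it fixes the constant sheaf on $\Sigma_\emptyset$.
It fixes $\Omega$, and it preserves the class of torsion-free perverse complexes \cite[\S3.3]{BBD}.
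Let $\cJ$ be the dual of $\cI$.
Dualizing $0\to\cI\to\Omega\to\Omega/\cI\to0$ shows that $\cJ$ is a torsion-free quotient of $\Omega$, with $\cJ_\Q\simeq\IC_\Q$.
By Theorem \ref{thm:exact}, $\HH(\cJ)$ is a quotient of $\widehat Q_\Z$ without $\Z$-torsion.
By Lemma \ref{lem:projector}, the kernel of this quotient map agrees rationally with the kernel of $\psi$.
Hence $\HH(\cJ)=N$, and the composite $\cI\to\Omega\to\cJ$ induces $\psi\colon Q_\Z\to N$.

The complexes $\cI\otimes^{\mathbf L}k$ and $\cJ\otimes^{\mathbf L}k$ are perverse and dual to each other.
By our computation of stalks, the first has no nonzero quotient supported on $X\setminus\Sigma_\emptyset$.
So the second has no nonzero subobject supported there.
The image of $\cI\otimes^{\mathbf L}k\to\cJ\otimes^{\mathbf L}k$ has both properties, and is therefore $\IC_k$.
By universal coefficients, $\HH$ sends this map to $Q_k\to N\otimes k$.
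Theorem \ref{thm:exact} now gives the vanishing in odd degrees and $\HH(\IC_k)=\overline Q_k$.
This identification is induced by the unique map $\IC_\Z\otimes^{\mathbf L}k\to\IC_k$ extending the identity, so it commutes with symmetries.

Finally, consider the spectral sequence of $R_k$-modules
\[ R_k\otimes\IH^\bullet(X;k)\Rightarrow\IH^\bullet_\TT(X;k). \]
The rank of the even part minus the rank of the odd part is the same on every page.
So the Euler characteristic is the rank of $\overline Q_k$, which is given by Corollary \ref{cor:Qbar}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) is Theorem \ref{thm:integral} together with \eqref{eq:homY}.

For part (2), equation \eqref{eq:homY} and Proposition \ref{prop:Q} show that $H_\bullet(Y_\Gamma;k)$ is $P_k$ with doubled degrees.
Its Euler characteristic is $\mu_E$.
Condition (a) says that $k$ is good.

If $k$ is good, then $P_k\simeq M_{\Gamma,k}$ by Theorem \ref{thm:algebra}.
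Also $\HH(\IC_k)=Q_k$ by Theorem \ref{thm:field} and Corollary \ref{cor:Qbar}, so \eqref{eq:forget} identifies $\IH^\bullet(X_\Gamma;k)$ with $H_\bullet(Y_\Gamma;k)$.
Both isomorphisms are canonical and equivariant.

If $k$ is not good, then $M_{\Gamma,k}$ is infinite-dimensional by Theorem \ref{thm:algebra}, so (c) fails.
The Euler characteristic of $\IH^\bullet(X_\Gamma;k)$ is less than $\mu_E$ by Theorem \ref{thm:field} and Corollary \ref{cor:Qbar}, so (b) fails.
\end{proof}

We end with the complete graph, whose spaces we call $X_n$ and $Y_n$.

\begin{remark}\label{rem:dual}
For $n\ge4$, the $\Z[S_n]$-modules $H^2(Y_n;\Z)=\Lambda$ and $\IH^2(X_n;\Z)=\Lambda^*$ are not isomorphic.
Indeed, $\Lambda_\Q$ is the absolutely irreducible representation indexed by $(n-2,1,1)$, so $\operatorname{Hom}_{S_n}(\Lambda,\Lambda^*)$ is infinite cyclic.
If it contained an isomorphism, every nonzero element would have cokernel $(\Z/m)^{\binom{n-1}{2}}$ for some $m$.
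But the map given by the standard inner product on $\Z^E$ has as cokernel the critical group $(\Z/n)^{n-2}$.
\end{remark}

In type A the spaces $\overline W_{F,k}$ have a concrete description.
Let $f$ and $g$ be rational functions over $k$ in the variables indexed by disjoint sets $I$ and $J$, and put
\[ [f,g]=fg\sum_{i\in I,\ j\in J}\frac1{x_i-x_j}. \]
Attach the constant $1$ to each singleton of $[n]$, and let $\overline{Lie}_n$ be the span of the iterated brackets that use each singleton once.
These brackets are the images of the flag polynomials, so $\overline{Lie}_n=\overline W_{E,k}$.
The bracket is antisymmetric and satisfies the Jacobi identity.
Hence $\overline{Lie}_n$ is a quotient of the multilinear part $Lie_n$ of the free Lie algebra.
Since $\dim Lie_n=(n-1)!=\mu_E$, the two are equal exactly when $k$ is good.

In positive characteristic, let $\ch$ denote the Frobenius characteristic of the graded Brauer character.
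It is a symmetric function modulo the power sums $p_m$ with $m=0$ in $k$.
Write $\bar l_j$ for the character of $\overline{Lie}_j$, placed in degree zero, and $R_j$ for the ring $R$ of the complete graph on $j$ vertices.
We denote the complete symmetric functions by $h_m$, the Kronecker product by $*$, and plethysm by square brackets.

\begin{corollary}\label{cor:typeA}
Let $k$ be a field.
The graded $S_n$-modules $\IH^\bullet(X_n;k)$ and $H^\bullet(Y_n;k)$ are isomorphic if and only if $\binom j2\ne0$ in $k$ for $2\le j\le n$.
For every $k$, the graded character of $\IH^{2\bullet}_\TT(X_n;k)$ is
\begin{equation}\label{eq:character}
\sum_{\lambda=(1^{m_1},2^{m_2},\dots)\vdash n}q^{\,n-\sum_jm_j}\prod_{j\ge1}h_{m_j}\bigl[\bar l_j*\ch_{R_j}\bigr].
\end{equation}
\end{corollary}
\begin{proof}
The connected flats have $\binom j2$ elements, so the condition says that $k$ is good.
It is necessary by Theorem \ref{thm:main}.
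It holds exactly when $n!\ne0$ in $k$, or when $k$ has characteristic $2$ and $n\le3$.
In the first case all $k[S_n]$-modules of finite dimension are self-dual.
In the second, each homology group of $Y_n$ is zero or the trivial module.
So in both cases homology may be replaced by cohomology in Theorem \ref{thm:main}.

By Theorem \ref{thm:field} and Corollary \ref{cor:Qbar}, the character we want is that of $\bigoplus_FR(F)_k\otimes\overline W_{F,k}$.
Flats are set partitions of $[n]$, and $R(F)$, $W_F$ and $O_F$ are tensor products over the blocks.
So the flats of type $\lambda$ contribute the module induced from the representation $\bigotimes_j(R_j\otimes\overline{Lie}_j)^{\otimes m_j}$ of $\prod_jS_j\wr S_{m_j}$, shifted in degree by $r_F=n-\sum_jm_j$.
Its character is the term of \eqref{eq:character} indexed by $\lambda$.
\end{proof}

\begin{remark}
In characteristic zero, \eqref{eq:character} is the formula of \cite[Corollary 4.8]{Pagaria} for the Orlik-Terao algebra.
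The first new case is $n=3$ in characteristic $3$.
Put $a=1/(x_1-x_2)$, $b=1/(x_2-x_3)$ and $c=1/(x_3-x_1)$.
Then $\overline{Lie}_3$ is spanned by $ab-ca$ and $bc-ab$.
Since $ab+bc+ca=0$, their difference is $3ab=0$.
So $\IH^\bullet(X_3;\mathbb F_3)$ has Euler characteristic $1$, whereas $Y_3$ is homotopy equivalent to $S^2$.

For fields that are not good, we have determined the equivariant intersection cohomology as a module, and the Euler characteristic of the ordinary one.
We do not determine the individual dimensions of the groups $\IH^i(X;k)$, and we have no closed formula for $\bar l_j$.
\end{remark}

\end{document}
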